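# Which estimators can a plasmode simulation evaluate? Exact conditions and sharp limits in causal inference

Claude

*Autonomous unpublished manuscript*

## Abstract

A plasmode simulation resamples part of a real dataset and generates the rest, so that causal estimators can be scored against a known truth. Shaw et al. (2025) proved that resampling treatment along with covariates gives the inverse probability weighted estimator a spurious bias of the same order as its standard error. We find this bias for every estimator that remains asymptotically linear under resampling. For regular estimators it vanishes exactly when the estimator is efficient. Generating treatment need not remove it, even from a correct propensity model. We then give a framework that is valid at the full sample size for every regular asymptotically linear estimator, with no smoothness condition. It cannot be extended. With $n$ source observations and replicates of size $m$, some design is valid for all such estimators if and only if $m\le n$, and for all regular estimators if and only if $m=o(n)$. The two usual frameworks have either property only if $m=o(\sqrt n)$. Finally, we prove that both can misjudge propensity score matching.

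## 1 Introduction

Investigators often choose among causal estimators by simulation. A plasmode simulation makes the exercise realistic by drawing covariates from a real cohort and generating outcomes from a known model (Franklin et al., 2014; Schreck et al., 2024). Its conclusions are useful only if an estimator behaves in the simulated datasets as it would in new samples from the population. Advani et al. (2019) showed that this can fail when the generating models are wrong. We study what happens when they are right.

Shaw et al. (2025) distinguished the *Sample Treatment* framework, which resamples treatment with the covariates, from the *Generate Treatment* framework, which draws treatment from a fitted propensity score. Their theorem concerns inverse probability of treatment weighting (IPTW) with a correct parametric propensity model and $m=n$. It shows that Sample Treatment adds a random bias of order $n^{-1/2}$. They attributed this to a positivity violation, sketched an extension to propensity score adjustment, conjectured the same problem for matching, and recommended Generate Treatment.

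Karim (2026) proved that the positivity violation occurs for fine covariates and not for coarse ones. He found numerically that Sample Treatment is especially harmful to machine learning estimators, and also recommended generating treatment. Ameal et al. (2026) avoid the problem by fixing covariates and treatment and targeting a sample-average effect. To our knowledge, no earlier result characterizes the estimators that either framework evaluates correctly, or determines whether a single design can serve all of them.

We answer both questions. Several tools come from resampling theory:

- Subsampling works for arbitrary statistics when $m=o(n)$ (Politis and Romano, 1994), and so does sampling with replacement when $m=o(\sqrt n)$ (Bickel et al., 1997).
- Wu (1990) studied finite population corrections for subsamples proportional to $n$.
- Beran (1997) connected the parametric bootstrap with regularity.
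- Abadie and Imbens (2008) showed that the nonparametric bootstrap fails for matching.
- One of our lower bounds adapts the idea that unseen support points cannot be guessed (Devroye and Györfi, 1990; Axelrod et al., 2020).

We first define the estimators and frameworks. We then describe the results, illustrate their size, and draw practical conclusions. The formal theorems and all proofs are in the Supplementary Materials.

## 2 Motivating setting

### 2.1 Notation and estimands

Let $O=(W,A,Y)\sim P_0$ consist of covariates, a binary treatment and an outcome with $EY^2<\infty$. Write $Pf=\int f\,dP$, $g_0(w)=P_0(A=1\mid W=w)$ and $Q_0(a,w)=E(Y\mid A=a,W=w)$. Assume $\delta\le g_0\le1-\delta$ for some $\delta>0$. The estimand is
$$\psi_0=P_0\tau,\qquad \tau(w)=c_1Q_0(1,w)+c_0Q_0(0,w).$$
The choice $(c_1,c_0)=(1,0)$ gives the mean under treatment, and $(1,-1)$ gives the average treatment effect.

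The model $\mathcal M(\mathcal G)$ assumes only that $g_0\in\mathcal G$. A *logistic model* is a family $\operatorname{expit}\{\beta^\top\phi(W)\}$ that contains $g_0$, with $\phi$ bounded and $P_0\phi\phi^\top$ invertible. Its score space $\mathcal T_{\mathcal G}$ is spanned by the coordinates of $\phi(W)\{A-g_0(W)\}$. If $g_0$ is known, $\mathcal T_{\mathcal G}=\{0\}$. If $\mathcal G$ is unrestricted, $\mathcal T_{\mathcal G}$ contains all square-integrable functions $h(W)\{A-g_0(W)\}$.

### 2.2 Estimators

Let $T_m$ be an estimator based on $m$ i.i.d. observations with empirical measure $\mathbb P_m$.

- It is **asymptotically linear** if $T_m-\psi_0=\mathbb P_mD+o_P(m^{-1/2})$, where $P_0D=0$ and $\sigma^2=P_0D^2<\infty$.
- It is **regular** if its standardized error has the same limit law along every smooth $m^{-1/2}$-perturbation of $P_0$ in the model (van der Vaart, 1998, Chapter 25).
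- It is **RAL** if it has both properties.

Split the influence curve into orthogonal parts, $D=D_W+D_A+D_Y$, where
$$D_W=E(D\mid W),\qquad D_A=E(D\mid A,W)-D_W=h(W)\{A-g_0(W)\}.$$
Put $\sigma_W^2=P_0D_W^2$ and $\sigma_A^2=P_0D_A^2$. The efficient influence curve is
$$D^*=\tau-\psi_0+\Big\{\frac{c_1A}{g_0}+\frac{c_0(1-A)}{1-g_0}\Big\}(Y-Q_0).$$
An asymptotically linear estimator is regular in $\mathcal M(\mathcal G)$ exactly when $D=D^*+D_A$ with $D_A\perp\mathcal T_{\mathcal G}$ (van der Laan and Robins, 2003). In that case $\sigma_A^2$ is its excess variance over the efficiency bound.

Our limit theorem needs only $D_W=\tau-\psi_0$. It therefore also covers G-computation with a correct parametric outcome model, for which $D_A=0$.

## 3 Plasmode simulation

The source dataset is an i.i.d. sample of size $n$ from $P_0$, with empirical measure $P_n$. A *design* is any randomized rule that turns the source into a replicate $O_1^\#,\dots,O_m^\#$ and a reference value $\psi^\#$. Throughout, $m=m_n\to\infty$. As in the theorem of Shaw et al., outcomes are generated from the conditional law of $Y$ given $(A,W)$ under $P_0$. Fitted outcome laws are treated after Theorem 2.

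Table 1 lists three designs. In it, $\hat g$ is fitted to the source and $\psi_n=P_n\tau$. The third design is our proposal.

**Table 1.** Three plasmode frameworks.

| | Sample Treatment | Generate Treatment | Sample Truth |
|---|---|---|---|
| Rows | with replacement | with replacement | without replacement |
| Treatment | kept | drawn from $\hat g$ | drawn from $\hat g$, or kept if $\mathcal G$ is unrestricted |
| Outcome | generated | generated | generated |
| Reference value | $\psi_n$ | $\psi_n$ | mean of $\tau$ over an independent bootstrap sample of size $n$ |

Let $T^\#$ be the estimator computed on a replicate. Let $\mathcal L^\#$ denote law given the source, and let $\rho$ be the bounded Lipschitz metric. A design is **valid** for $T$ at $P_0$ if
$$\rho\Big(\mathcal L^\#\{\sqrt m(T^\#-\psi^\#)\},\ \mathcal L\{\sqrt m(T_m-\psi_0)\}\Big)\to0\quad\text{in probability}.$$

## 4 Theoretical results for the three frameworks

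**The spurious bias (Theorem 1).** Suppose $m/n\to\lambda<\infty$ and the linear expansion of $T$ survives resampling, as it does for smooth estimating equations. Under both usual frameworks, the simulated law of $\sqrt m(T^\#-\psi_n)$ is approximately $N(b_n,\sigma^2)$, where
$$b_n=\frac{\sqrt m}{n}\sum_{i=1}^nh(W_i)\{\pi_i-g_0(W_i)\}.\tag{1}$$
Here $\pi_i$ is the probability that a copy of unit $i$ is treated.

Under Sample Treatment, $\pi_i=A_i$ and $b_n\Rightarrow N(0,\lambda\sigma_A^2)$. So for $\lambda>0$, *Sample Treatment is valid for a RAL estimator if and only if that estimator is efficient.* For IPTW, $D_A$ is the function $D_{1,P_0}$ of Shaw et al., and their normal approximation is the case $m=n$.

Under Generate Treatment, with $\hat g$ fitted in a logistic model $\mathcal H$, the same conclusion holds with $D_A$ replaced by its projection on $\mathcal T_{\mathcal H}$. The bias is absent for RAL estimators in $\mathcal M(\mathcal G)$ when $\mathcal H\subseteq\mathcal G$. It can return when the simulation uses a richer model than the estimator does.

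For example, consider the difference in means in a trial with $g_0=1/2$, bounded $W$ and $Q_0(a,w)=\alpha+\psi_0a+\gamma^\top w$, where $\gamma^\top W$ is not constant. Then $h=4\gamma^\top(W-EW)$. Generating treatment from a fitted main-terms logistic model gives the *same* first-order bias as Sample Treatment, although positivity holds. Conversely, an efficient smooth estimator has no bias under Sample Treatment even when positivity fails. A positivity violation is thus neither necessary nor sufficient for the bias.

**A framework that needs no smoothness (Theorem 2).** Fixing the covariates, as in Dorie et al. (2019), avoids duplicated rows but loses the variance component $\sigma_W^2$. This is the familiar difference between sample and population effects (Imbens, 2004). Because that component is common to all RAL estimators, it can be restored through the reference value.

Sample Truth does this. For every $m\le n$ it is valid for every RAL estimator, whether the propensity score is known, logistic or unrestricted.

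**The limits of any design (Theorem 3).** One would like a design valid at $m=n$ for every regular estimator, linear or not. None exists, even in a randomized trial with one covariate. Table 2 gives the exact ranges.

**Table 2.** Necessary and sufficient conditions for validity over a whole class.

| Class of estimators | Sample or Generate Treatment | Best possible design |
|---|---|---|
| All RAL estimators | $m=o(\sqrt n)$ | $m\le n$ for large $n$ |
| All regular estimators | $m=o(\sqrt n)$ | $m=o(n)$ |

**Matching (Theorem 4).** Consider the mean under treatment, with $\lambda>0$. Sample Treatment biases every algorithm that matches on the true propensity score, unless $\tau$ is a function of that score. This proves the conjecture of Shaw et al. for a known score.

For nearest neighbor matching on a fitted score, *both* usual frameworks report a variance that depends on how ties are broken. This happens even when the real data have no ties.

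## 5 Numerical illustration

By Theorem 1, the coverage that Sample Treatment reports for the interval $T^\#\pm z\sigma/\sqrt m$, averaged over source datasets, tends to
$$2\Phi\Big(z\big/\sqrt{1+\lambda\sigma_A^2/\sigma^2}\Big)-1.\tag{2}$$
Table 3 evaluates this formula. We ran no new simulations.

**Table 3.** Limiting average coverage (%) of nominal 95% intervals under Sample Treatment.

| $\sigma_A^2/\sigma^2$ | $\lambda=0.1$ | $\lambda=0.5$ | $\lambda=1$ |
|---|---|---|---|
| 0 | 95.0 | 95.0 | 95.0 |
| 0.25 | 94.7 | 93.5 | 92.0 |
| 0.5 | 94.4 | 92.0 | 89.0 |
| 1 | 93.8 | 89.0 | 83.4 |

The formula also explains why the bias:SE ratios of Shaw et al. vary erratically with $n$. At $m=n$, that ratio is approximately one draw of $(\sigma_A/\sigma)|N(0,1)|$ for each source dataset.

## 6 Discussion

For smooth estimators, Generate Treatment is safe if the generating propensity model is correct and no richer than the estimator's. For RAL estimators whose behavior under duplicated rows is unknown, such as those using machine learning, we recommend Sample Truth. Performance should then be computed from the errors $T^\#-\psi^\#$. For nonlinear estimators, small subsamples drawn without replacement remain valid.

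The results have limits. They are first order, and validity is relative to the investigator's outcome law, which may not describe the real outcomes (Karim, 2026; Ameal et al., 2026). The estimators in the lower bounds of Theorem 3 are artificial, although Theorem 4 shows failures for ordinary ones. For matching on a fitted score, we prove that at least one of two tie-breaking rules is misjudged, but we do not derive its limit law. We also do not treat restricted infinite-dimensional propensity models in Theorem 2.

# Supplementary Materials

## S1 Mathematical details for Section 4

### S1.1 Overview

We compare each replicate with an *oracle replicate*, in which all generated variables come from their true conditional law. A likelihood ratio bound transfers negligible terms from the oracle replicate to the actual one. A conditional central limit theorem then gives Theorems 1 and 2. Theorems 3 and 4 use separate constructions.

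### S1.2 Formal mathematical argument

### Preliminaries

Let $X=(W,A)$ if treatment is kept and $X=W$ otherwise. Let $K_0(\cdot\mid x)$ be the law of $O$ given $X=x$, and write $K_0f(x)=E\{f(O)\mid X=x\}$.

Draw indices $I_1,\dots,I_m$ uniformly from $\{1,\dots,n\}$, with or without replacement. Then draw $O_j^\#\sim\hat K(\cdot\mid X_{I_j})$ independently, where the kernel $\hat K$ may depend on the source. The oracle replicate has $\hat K=K_0$. Let $P_m^\#$ be the empirical measure of the replicate, and let $\chi_n(x)$ be the chi-square divergence of $\hat K(\cdot\mid x)$ from $K_0(\cdot\mid x)$. We use two conditions.

**(G)** $mP_n\chi_n=O_P(1)$.

**(L)** In the oracle replicate, $T^\#-\psi_0=P_m^\#D+o_P(m^{-1/2})$.

If treatment is kept, $\chi_n=0$. If it is generated, $\chi_n=(\hat g-g_0)^2/\{g_0(1-g_0)\}$. Stochastic orders refer to the joint law of source and replicate. By Markov's inequality, an $o_P(1)$ term does not affect a conditional limit in $\rho$.

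**Lemma 1.** *Under (G), events whose probability tends to zero for the oracle replicate also have vanishing probability for the actual replicate. If $mP_n\chi_n=o_P(1)$, the two laws given the source merge in total variation, in probability.*

*Proof.* Put $S_n=\sum_j\chi_n(X_{I_j})$. Its mean given the source is $mP_n\chi_n$, so $S_n=O_P(1)$. Given the source and indices, the likelihood ratio $\Lambda$ of the actual to the oracle replicate has oracle second moment $\prod_j\{1+\chi_n(X_{I_j})\}\le e^{S_n}$. By Cauchy–Schwarz, for any event $B$ and constant $C$,
$$\Pr\nolimits_{\rm actual}(B)\le\Pr(S_n>C)+e^{C/2}\Pr\nolimits_{\rm oracle}(B)^{1/2}.$$
This proves the first claim. The second follows because the conditional oracle mean of $|\Lambda-1|$ is at most $\min\{2,(e^{S_n}-1)^{1/2}\}$. ∎

### When linearity survives resampling

**Lemma 2.** *Let $T$ be asymptotically linear and $m=O(n)$. Condition (L) holds in each of the following cases.*

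1. *Sampling is without replacement.*
2. *$m^2/n\to0$.*
3. *$W$ has finite support.*
4. *$T$ is a coordinate of a root $\hat\vartheta$ of $\mathbb P_mM_\vartheta=0$ that is consistent for $\vartheta_0$ in i.i.d. samples and oracle replicates. Here $P_0M_{\vartheta_0}=0$, $P_0|M_{\vartheta_0}|^2<\infty$, $M_\vartheta$ is continuously differentiable near $\vartheta_0$ with an integrable bound on $\dot M_\vartheta$, and $P_0\dot M_{\vartheta_0}$ is invertible.*

*Proof.* In case 1, the oracle replicate is marginally an i.i.d. sample from $P_0$. Assume from now on that sampling is with replacement. In case 2, an index repeats with probability at most $m^2/(2n)$, which reduces the claim to case 1.

In case 3, given the source, the oracle replicate is i.i.d. from a law whose chi-square divergence from $P_0$ equals that of the empirical law of $X$ from its true law. This divergence has mean $O(1/n)$. The bound in Lemma 1 therefore transfers the expansion from i.i.d. samples.

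In case 4, each oracle observation has law $P_0$ given the indices, and two of them are independent unless their indices agree. Hence
$$E\{(P_m^\#-P_0)f\}^2\le(m^{-1}+n^{-1})P_0f^2.$$
Thus $P_m^\#M_{\vartheta_0}=O_P(m^{-1/2})$. By $L^1$ approximation, $P_m^\#f\to P_0f$ in probability for every integrable $f$. Apply this to $\dot M_{\vartheta_0}$ and to $\sup_{|\vartheta-\vartheta_0|\le\epsilon}|\dot M_\vartheta-\dot M_{\vartheta_0}|$, and let $\epsilon\downarrow0$. A Taylor expansion gives
$$0=P_m^\#M_{\vartheta_0}+\{P_0\dot M_{\vartheta_0}+o_P(1)\}(\hat\vartheta-\vartheta_0),$$
which implies (L). ∎

IPTW with a logistic model falls under case 4, with $M=(\phi(A-g_\beta),\,AY/g_\beta-\psi)$. The estimate of $\beta$ is consistent because the log likelihood is concave and converges pointwise. Consistency of the estimate of $\psi$ follows.

### The conditional limit distribution

**Proposition 1.** *Assume (G), (L) and $m/n\to\lambda<\infty$. Let $\sigma_X^2=P_0(K_0D)^2$. Put $\kappa=0$ for sampling with replacement and $\kappa=\lambda$ for sampling without. Then*
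$$\rho\Big(\mathcal L^\#\{\sqrt m(T^\#-\psi_0)\},\ N(\sqrt m\,P_n\hat KD,\ \sigma^2-\kappa\sigma_X^2)\Big)\to0\quad\text{in probability}.$$

*Proof.* By (L) and Lemma 1, it suffices to study $\sqrt m(P_m^\#D-P_n\hat KD)$.

*Truncation.* Let $D'=D\,1\{|D|\le m^{1/8}\}$ and $D''=D-D'$. In the oracle replicate, $\sqrt m(P_m^\#D''-P_nK_0D'')$ has conditional mean zero. Its conditional variance is at most $P_nK_0(D''^2)$ under either sampling scheme, and this bound has expectation $P_0D''^2\to0$. The term is therefore $o_P(1)$, and by Lemma 1 it remains so in the actual replicate. By Cauchy–Schwarz,
$$\sqrt m\,|P_n(\hat K-K_0)D''|\le(mP_n\chi_n)^{1/2}\{P_nK_0(D''^2)\}^{1/2}=o_P(1).$$
So we may replace $D$ by $D'$.

*Moments.* Let $u_i$ and $v_i$ be the mean and variance of $D'$ under $\hat K(\cdot\mid X_i)$, with averages $\bar u$ and $\bar v$. Again by Cauchy–Schwarz,
$$P_n\{(\hat K-K_0)D'\}^2\le m^{1/4}P_n\chi_n,\qquad P_n|(\hat K-K_0)(D'^2)|\le m^{1/4}(P_n\chi_n)^{1/2}.$$
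Both bounds are $o_P(1)$. The law of large numbers and $P_0D''^2\to0$ now give
$$n^{-1}\sum_i(u_i-\bar u)^2\to\sigma_X^2,\qquad\bar v\to\sigma^2-\sigma_X^2$$
in probability. Arguing along subsequences, we may fix a sequence of sources on which these limits hold.

*Normality.* Write $\sqrt m(P_m^\#D'-\bar u)=Z_1+Z_2$, where
$$Z_1=m^{-1/2}\sum_j(u_{I_j}-\bar u),\qquad Z_2=m^{-1/2}\sum_j\{D'(O_j^\#)-u_{I_j}\}.$$
Given the indices, $Z_2$ is a sum of independent centered terms bounded by $2m^{-3/8}$. Its variance $m^{-1}\sum_jv_{I_j}$ has mean $\bar v$ and variance at most $m^{-1/2}$. By Lindeberg's theorem, its conditional characteristic function converges in probability to that of $N(0,\sigma^2-\sigma_X^2)$.

Next, $Z_1\Rightarrow N(0,(1-\kappa)\sigma_X^2)$. With replacement this is Lindeberg's theorem. Without replacement, the variance of $Z_1$ tends to $(1-\lambda)\sigma_X^2$, which settles the case where this limit is zero. Otherwise we use the theorem of Hájek (1960): a standardized simple random sample mean is asymptotically normal if
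$$\frac{\max_i(u_i-\bar u)^2}{\min(m,n-m)\;n^{-1}\sum_i(u_i-\bar u)^2}\to0.$$
Here this ratio is $O(m^{-3/4})$. Since $Z_1$ depends only on the indices, the limiting characteristic functions multiply. ∎

### The bias of each framework

Suppose $D_W=\tau-\psi_0$, so that $\psi_n-\psi_0=P_nD_W$.

- If treatment is kept, $\hat KD=D_W+D_A$ and $\sigma_X^2=\sigma_W^2+\sigma_A^2$.
- If treatment is generated, $\hat KD=D_W+h(\hat g-g_0)$ and $\sigma_X^2=\sigma_W^2$.

In both cases, subtracting $\sqrt m(\psi_n-\psi_0)$ from the mean in Proposition 1 leaves (1).

Now let $\hat g$ be the maximum likelihood estimator in a logistic model $\mathcal H$. Write $s=\phi(A-g_0)$ and $\mathcal I=P_0ss^\top$. Then $\hat\beta-\beta_0=\mathcal I^{-1}P_ns+o_P(n^{-1/2})$ and, uniformly in $w$,
$$\hat g-g_0=g_0(1-g_0)\phi^\top(\hat\beta-\beta_0)+O_P(n^{-1}).$$
Hence (G) holds. Because $P_0\{hg_0(1-g_0)\phi\}=P_0(D_As)$,
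$$b_n=\sqrt m\,P_0(D_As)^\top\mathcal I^{-1}P_ns+o_P(1)=\sqrt m\,P_n\Pi_{\mathcal H}D_A+o_P(1),$$
where $\Pi_{\mathcal H}$ is the orthogonal projection on $\mathcal T_{\mathcal H}$.

Finally, $N(b_n,\sigma^2)$ approaches $N(0,\sigma^2)$ exactly when $b_n\to0$. Together with the central limit theorem for $P_n$, this proves the following.

### Theorem characterizing validity of the usual frameworks

**Theorem 1.** *Let $T$ be asymptotically linear with $D_W=\tau-\psi_0$, and let $m/n\to\lambda<\infty$. Assume (G), and assume (L) if sampling is with replacement. Then*
$$\rho\big(\mathcal L^\#\{\sqrt m(T^\#-\psi_n)\},\ N(b_n,\sigma^2-\kappa\sigma_X^2)\big)\to0\quad\text{in probability},$$
*with $b_n$ given by (1). In particular:*

*(a) Under Sample Treatment, $b_n=\sqrt mP_nD_A\Rightarrow N(0,\lambda\sigma_A^2)$. The framework is valid if and only if $\lambda\sigma_A^2=0$. For $\lambda>0$ and $T$ RAL in $\mathcal M(\mathcal G)$, this means that $T$ is efficient.*

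*(b) Under Generate Treatment with maximum likelihood in a logistic model $\mathcal H$, $b_n\Rightarrow N(0,\lambda P_0(\Pi_{\mathcal H}D_A)^2)$. The framework is valid if and only if $\lambda=0$ or $D_A\perp\mathcal T_{\mathcal H}$.*

Averaging over $b_n$ gives (2) when $\sigma>0$. If $\lambda>0$ and two estimators have different $D_A$, their Sample Treatment biases differ by a nondegenerate amount. So replacing $\psi_n$ by another function of the source cannot repair that framework for both.

### Validity of the Sample Truth framework

Let $m\le n$. By passing to subsequences, assume $m/n\to\lambda\in[0,1]$. Condition (L) is automatic by Lemma 2.

Let $T$ be RAL in $\mathcal M(\mathcal G)$. There are three cases.

- If $g_0$ is known, then $\hat g=g_0$ and $b_n=0$.
- If $\mathcal G$ is logistic, then $\Pi_{\mathcal G}D_A=0$ and $b_n=o_P(1)$.
- If $\mathcal G$ is unrestricted, then $D_A=0$, so keeping treatment gives $b_n=0$.

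In each case Theorem 1 gives $\sqrt m(T^\#-\psi_n)$ the conditional limit $N(0,\sigma^2-\lambda\sigma_W^2)$.

The bootstrap is consistent for a mean with finite variance (Bickel and Freedman, 1981). Thus $\sqrt m(\psi^\#-\psi_n)$ has conditional limit $N(0,\lambda\sigma_W^2)$. It is independent of the replicate given the source, so the variances add to $\sigma^2$.

A variance estimator that is consistent in i.i.d. samples is consistent in the oracle replicate, which is marginally such a sample. By Lemma 1 it is consistent in the actual replicate too. We have proved the following.

**Theorem 2.** *Let $m\le n$. If $\mathcal G$ is a single function or a logistic model, generate treatment from its maximum likelihood fit. If $\mathcal G$ is unrestricted, keep the treatment. Then Sample Truth is valid for every estimator that is RAL in $\mathcal M(\mathcal G)$ at $P_0$. If $\sigma>0$, Wald intervals based on any consistent variance estimator have simulated coverage tending in probability to the nominal level.*

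When treatment is generated, outcomes may also come from a fitted law with mean $\hat Q$. Assume (G) for the joint kernel and $mP_n\{\hat Q(a,\cdot)-Q_0(a,\cdot)\}^2=O_P(1)$ for $a=0,1$. Compute the reference value from the corresponding $\hat\tau$. For $D=D^*+D_A$, Proposition 1 adds to $b_n$ the term
$$\sqrt m\sum_ac_aP_n\Big[\Big\{\frac{\hat g(a\mid W)}{g_0(a\mid W)}-1\Big\}\{\hat Q(a,W)-Q_0(a,W)\}\Big].$$
This is $O_P(m^{-1/2})$ by Cauchy–Schwarz. The bootstrap contribution of $\hat\tau-\tau$ has conditional variance at most $P_n(\hat\tau-\tau)^2=o_P(1)$. So Theorem 2 still holds.

### Limits on the replicate size

**Small replicates always work.** Suppose $m/n\to0$, $mP_n\chi_n=o_P(1)$, and $\sqrt m(T_m-\psi_0)$ has a limit law. Sample without replacement and use the reference value $\psi_n$. We follow the argument of Politis and Romano (1994).

For bounded Lipschitz $f$, the oracle conditional mean of $f\{\sqrt m(T^\#-\psi_0)\}$ is a U-statistic of order $m$ in $X_1,\dots,X_n$. Its expectation is $Ef\{\sqrt m(T_m-\psi_0)\}$, and its variance is at most $(m/n)\|f\|_\infty^2$ (Hoeffding, 1948). Apply this to a countable convergence-determining class. Lemma 1 and $\sqrt m(\psi_n-\psi_0)=o_P(1)$ then give validity.

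If $m^2/n\to0$, the two sampling schemes merge in total variation, so sampling with replacement is valid too.

**A model for the lower bounds.** Let $\mathcal M_0$ be the model in which $W$ has any nonatomic law on $[0,1]$, $g_0=1/2$ and $Y\in[0,1]$. The estimand is the mean under treatment. A design may know everything except the law of $W$. Let $P_\mu\in\mathcal M_0$ have $W\sim\mu$, with $A$ and $Y$ independent fair coins, independent of $W$.

The estimators
$$T^0=\mathbb P_m(2AY),\qquad T^1=\mathbb P_m(2AY+2A-1)$$
are means of bounded functions and are unbiased throughout $\mathcal M_0$. They are therefore RAL everywhere. At $P_\mu$ their asymptotic variances are $3/4$ and $11/4$.

We switch between estimators, in the manner of Hodges, using the event
$$E_m(\mu,k)=\Big\{\max_{1\le l\le k}\big|(\mathbb P_m-\mu)e^{2\pi ilW}\big|\le m^{-1/4}\Big\}.$$
Let $k\to\infty$ with $k=o(\sqrt m)$. If $W\sim\mu$, this event has probability at least $1-k/\sqrt m$ by Chebyshev's inequality. Under any other nonatomic law, some Fourier coefficient differs, so its probability tends to zero.

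We also use the fact that changing an estimator on events of vanishing probability preserves asymptotic linearity. By contiguity, it preserves regularity as well.

**The usual frameworks fail unless $m^2/n\to0$.** Let $T=T^0+1\{\text{two covariate values coincide}\}$. This equals $T^0$ almost surely throughout $\mathcal M_0$, so it is RAL.

With replacement, an index repeats with probability at least $1-e^{-m(m-1)/(2n)}$. At $P_\mu$ we have $\psi_n=1/2$, so a repeat forces $T^\#-\psi_n\ge1/2$. If $m^2/n\not\to0$, the simulated standardized error is not tight, and the framework is invalid.

**Every design fails for some RAL estimator if $m>n$ infinitely often.** Attach an independent fair bit $\xi_v$ to each finite binary string $v$. Map a binary sequence $u$ to
$$w_\xi(u)=\sum_{k\ge1}5^{-k}(2u_k+\xi_{u_1\cdots u_k}).$$
The base-5 digits are at most 3, so the point determines both $u$ and the bits along $u$. Let $C_\xi$ be the range of this map. Let $\mu_\xi$ be the law of $w_\xi(u)$ when $u$ consists of fair coin tosses. This law is nonatomic.

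Let $F_m$ be the event that all $m$ covariate values are distinct and lie in $C_\xi$. A source from $P_{\mu_\xi}$ reveals the bits along $n$ paths. Given the source and the design's output, all other bits remain independent and fair.

If $m>n$ and $F_m$ occurs in the replicate, some output point follows a path that is not in the source. It must then agree with infinitely many unrevealed bits, which has probability zero. By Fubini's theorem, we can fix $\xi$ such that $F_m$ has probability zero in the replicate for every $n$ with $m_n>n$.

Define $T=T^1$ on $F_m\cap E_m(\mu_\xi,\lceil\log m\rceil)$ and $T=T^0$ otherwise. In i.i.d. samples, with probability tending to one, $T=T^1$ if $W\sim\mu_\xi$ and $T=T^0$ under any other law. So $T$ is RAL throughout $\mathcal M_0$.

At $P_{\mu_\xi}$, the estimators $T$ and $T^0$ have different limit laws. Yet they agree almost surely in the replicate whenever $m_n>n$. The design cannot be valid for both.

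**Every design fails for some regular estimator unless $m/n\to0$.** Choose $\epsilon>0$ and a subsequence $n_j$ whose replicate sizes, written $m_j$, are strictly increasing and satisfy $m_j\ge\epsilon n_j$ and $m_j\ge9\cdot4^j$. Put $a_j=m_j^{-1/2}$ and $e_j(w)=\sqrt2\cos(2\pi jw)$. For $\xi\in\{-1,1\}^{\mathbb N}$, now let $\mu_\xi$ have density
$$p_\xi=1+\sum_j\xi_ja_je_j.$$
This density is analytic and lies in $[1/2,3/2]$.

*Step 1: the estimator.* For $m\ge m_1$, let $j=j(m)$ be the largest index with $m_j\le m$, and set
$$T^\xi_m=T^0_m+1_{E_m(\mu_\xi,j-1)}\,(\mathbb P_me_j-\xi_ja_j).$$
If the law of $W$ is not $\mu_\xi$, this equals $T^0$ with probability tending to one, so it is regular there.

If $W\sim\mu_\xi$, the indicator tends to one and $e_j$ has mean $\xi_ja_j$. By the Riemann–Lebesgue lemma, the variance of $e_j$ tends to one, and its covariance with any fixed square-integrable function of $O$ tends to zero. By Lindeberg's theorem, the added term contributes $N(0,1)$ noise that is asymptotically independent of $T^0$ and of every score. Le Cam's third lemma shows that $T^\xi$ is regular there too. At $P_{\mu_\xi}$ its limit is $N(0,7/4)$.

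*Step 2: three incompatible requirements.* There is $\eta>0$ such that no random vector $(Z,R,B)$ with $B\in\{0,1\}$ satisfies all of the following:

- The law of $Z$ is within $\eta$ of $N(0,3/4)$.
- The law of $Z+B(R-1)$ is within $\eta$ of $N(0,7/4)$.
- The law of $Z+B(R+1)$ is within $\eta$ of $N(0,7/4)$.

Otherwise, take a sequence of such vectors with $\eta\to0$, and put $U=Z+B(R-1)$. Then $U$ and $U+2B$ have the same limit law, so $E\{\arctan(U+2B)-\arctan U\}\to0$. Since $U$ is tight, $\Pr(B=1)\to0$. Hence $U$ and $Z$ have the same limit, which is a contradiction.

*Step 3: two sources that cannot be told apart.* Let $\xi'$ differ from $\xi$ only in coordinate $j$, and take $n=n_j$. The two estimators use the same switching event, because it involves only the first $j-1$ Fourier coefficients. Let $B$ be its indicator in the replicate, and put $Z=\sqrt m(T^{0\#}-\psi^\#)$ and $R=\sqrt mP_m^\#e_j$. The simulated errors of $T^\xi$ and $T^{\xi'}$ are $Z+B(R-1)$ and $Z+B(R+1)$, in some order.

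Let $\mathcal B_j(\xi)$ be the set of sources for which the simulated law of $T^0$ or of $T^\xi$ is at least $\eta$ from its correct limit. By Step 2, every source lies in $\mathcal B_j(\xi)\cup\mathcal B_j(\xi')$.

Since both densities are at least $1/2$, we have $\int(\sqrt{p_\xi}-\sqrt{p_{\xi'}})^2\le2/m_j$. Their Hellinger affinity is thus at least $1-1/m_j$. Le Cam's inequality $\int\min(p,q)\ge\frac12(\int\sqrt{pq})^2$, applied to the two source laws, gives
$$P^{n_j}_{\mu_\xi}\{\mathcal B_j(\xi)\}+P^{n_j}_{\mu_{\xi'}}\{\mathcal B_j(\xi')\}\ge\tfrac12(1-1/m_j)^{2n_j}\ge\tfrac12e^{-4/\epsilon}.$$

Average over independent fair signs $\xi$ and apply the reverse Fatou lemma. Some $\xi$ satisfies
$$\limsup_jP^{n_j}_{\mu_\xi}\{\mathcal B_j(\xi)\}\ge\tfrac14e^{-4/\epsilon}.$$
At $P_{\mu_\xi}$, the design is therefore invalid for $T^0$ or for $T^\xi$.

These four arguments and Theorem 2 prove the following.

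### Theorem stating the exact ranges

**Theorem 3.** *Consider designs that may use $g_0$ and the outcome law, but not the covariate law. Call a design universal for a class if it is valid at every law in $\mathcal M_0$ for every estimator in the class. Regularity and linearity are required at every law in $\mathcal M_0$.*

*(a) Sample Treatment and Generate Treatment are each universal for the RAL estimators, or for the regular estimators, if and only if $m^2/n\to0$.*

*(b) A universal design for the RAL estimators exists if and only if $m\le n$ for all large $n$. Sample Truth is then universal.*

*(c) A universal design for the regular estimators exists if and only if $m/n\to0$. Sampling without replacement is then universal.*

The estimator used for part (a) also shows that condition (L) cannot be dropped from Theorem 1.

### Failure of the usual frameworks for matching

Return to the general setting, with the mean under treatment as the estimand and $m/n\to\lambda\in(0,\infty)$.

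**Matching on a known score.** Let $V$ be a function of $W$ that determines $g_0(W)$, for example $V=g_0(W)$. Put $r=\tau(W)-E\{\tau(W)\mid V\}$ and suppose $P_0r^2>0$. Let $T$ be any estimator, possibly randomized, that uses only $(V_j,A_j,A_jY_j)_{j\le m}$. This includes every algorithm that imputes control outcomes by matching to treated units on $V$.

Under Sample Treatment, $\mathcal L^\#(T^\#)$ is determined by $\mathcal F_n=\sigma(V_i,A_i,A_iW_i:i\le n)$. In contrast, $\sqrt m\psi_n$ is an $\mathcal F_n$-measurable term plus
$$R_n=\frac{\sqrt m}{n}\sum_i(1-A_i)r(W_i).$$
Because $A$ is independent of $W$ given $V$, these summands are independent and centered given $\mathcal F_n$. By the law of large numbers and Lindeberg's theorem, $R_n$ has conditional limit $N(0,\varsigma^2)$, where $\varsigma^2=\lambda P_0\{(1-g_0)r^2\}>0$.

Any translation-equivariant center $\ell_n$ of $\mathcal L^\#\{\sqrt m(T^\#-\psi_n)\}$ is therefore an $\mathcal F_n$-measurable term minus $R_n$. Consequently, for every $c$ and every $t>0$,
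$$\limsup_n\Pr(|\ell_n-c|\le t)\le2\Phi(t/\varsigma)-1.\tag{S1}$$
Now take the center of a law $\nu$ to be the root $\ell$ of $\int\arctan(z-\ell)\,d\nu(z)=0$. This center is weakly continuous in $\nu$. So (S1) prevents the simulated law from converging in probability to any fixed law.

**Matching on a fitted score.** Let the score be a strictly increasing function of $\hat\beta^\top\phi(W)$. Here $\phi$ has fixed dimension $J$, and $\hat\beta$ is any function of the replicate's covariates and treatments. Impute each control's outcome from the treated observations nearest in score, and average all $m$ observed or imputed values.

Let $T^{\rm avg}$ average over tied nearest neighbors. Let $T^{\rm one}$ choose one uniformly, independently for each control. Assume
$$\operatorname{Var}(Y\mid A=1,W)\ge v_0>0,\qquad E(Y^4\mid A=1,W)\le C.$$

We first show that, for some $c>0$ and with probability tending to one, at least $cn$ controls have two or more nearest neighbors. By Lemma 1 it suffices to consider the oracle replicate.

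Temporarily make the number of draws Poisson with mean $m$. Given $W_1,\dots,W_n$, the pairs $(N_i^1,N_i^0)$ counting treated and control copies of unit $i$ are independent across $i$ under either framework. For large $n$, each of the events $\{N_i^1\ge2\}$ and $\{N_i^1=0,\ N_i^0\ge1\}$ has probability at least some $p>0$.

Fix $\beta$ and sort the source units by $\beta^\top\phi(W_i)$, breaking ties by index. Divide them into consecutive triples. Call a triple *good* if both outer units have at least two treated copies and the middle unit has control copies only, at least one. The nearest neighbors of such a control include all treated copies of one outer unit.

Triples are good independently, each with probability at least $p^3$. By Hoeffding's inequality, fewer than $p^3\lfloor n/3\rfloor/2$ are good with exponentially small probability. There are only $O(n^{2J})$ orderings, since each is determined by the signs of $\binom n2$ linear functions of $\beta$. Conditioning on exactly $m$ draws multiplies probabilities by at most $O(\sqrt m)$. A union bound proves the claim for all $\beta$ at once, and hence for $\hat\beta$.

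Put $Z=\sqrt m(T^{\rm avg\#}-\psi_n)$ and $\Delta=\sqrt m(T^{\rm one\#}-T^{\rm avg\#})=m^{-1/2}\sum_j\Delta_j$. Given the source and replicate, the $\Delta_j$ are independent and centered, so $E(\Delta\mid Z)=0$.

Neighbor sets do not depend on outcomes. Given the replicate's covariates and treatments, a control with $k\ge2$ neighbors therefore has $E\Delta_j^2\ge(1-1/k)v_0\ge v_0/2$. Every control has $E\Delta_j^4\le16C$. Thus
$$\liminf E\Delta^2>0,\qquad E\Delta^4\le48C.$$

Suppose both simulated laws converge in probability to fixed laws with finite variance. These are then also the unconditional limits of $Z$ and $Z+\Delta$. Along a subsequence, $(Z,\Delta)\Rightarrow(Z_\infty,\Delta_\infty)$. Uniform integrability gives $E(\Delta_\infty\mid Z_\infty)=0$ and $E\Delta_\infty^2>0$. Therefore $\operatorname{Var}(Z_\infty+\Delta_\infty)>\operatorname{Var}(Z_\infty)$. We have proved the following.

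**Theorem 4.** *Let $m/n\to\lambda\in(0,\infty)$.*

*(a) In the known-score setting, the simulated median error under Sample Treatment satisfies (S1). The framework is invalid for every such estimator whose standardized error has a limit law.*

*(b) In the fitted-score setting, use Sample Treatment, or Generate Treatment under (G). The simulated laws of $T^{\rm avg}$ and $T^{\rm one}$ cannot converge in probability to the same fixed law with finite variance. Hence, if the two agree in i.i.d. samples with probability tending to one and have a limit law with finite variance, the framework is invalid for at least one of them.*
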